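# Few-Defect Collective States and Polylogarithmic-Time Simulation of Symmetric Local Decoherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Permutation symmetry allows $N$ identical qudits under symmetric local decoherence to be simulated at a cost polynomial in $N$. We show that the decoherence itself reduces this to a cost polynomial in $\log N$. The result covers collective Hamiltonians and jump operators with mean-field scaling whose constituent operators lie in the Lindblad span of the local noise. For qubits, every noise other than pure dephasing meets this condition for every interaction. A product state evolved for a time $T$ is then within trace distance $\varepsilon$ of a mixture of nearly product states, which a classical algorithm samples in time $\mathrm{poly}(T,\log N,\log\varepsilon^{-1})$. For irreducible noise, $O(\log^3(NT/\varepsilon))$ defects per state suffice, and the running time is $T\,\mathrm{polylog}(NT/\varepsilon)$. The mean-field dynamics may be unstable or chaotic.

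---

Spin squeezing, superradiance and dissipative phase transitions are all studied in ensembles whose particles interact collectively but decohere one at a time. Such ensembles can contain millions of atoms. The usefulness of a model for them therefore depends on how its cost grows with the particle number $N$.

Most exact methods descend from the collective states of Chase and Geremia [1]. They showed that symmetric local decoherence of qubits closes on a space of dimension $O(N^2)$, with $O(N^3)$ density-matrix entries. The method has been reformulated and extended to $d$-level particles, where $O(N^{d^2-1})$ entries are needed [2]. Zhang, Zhang and Mølmer [3] unravelled it for models that are diagonal in the Dicke basis. Lloyd, Ziolkowska and Keeling [4] recently treated general models, with trajectories of dimension $O(N^{d(d-1)/2})$ and a number of jumps proportional to $N$. All these methods take time at least linear in $N$. For noiseless ensembles, Lutz, Trivedi and Cirac [5] give evidence that long evolutions cannot be simulated in polynomial time and polylogarithmic memory together.

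Cheaper methods give up control of the error. General mean-field error bounds grow exponentially in time [6], and so reach only $T=O(\log N)$. Holstein–Primakoff, phase-space and spin-wave trajectory methods [7] are semiclassical approximations. For continuous variables, Hernández, Ranard and Riedel [8] proved that noise keeps a state near a mixture of Gaussians far beyond logarithmic times. Their error is a fixed power of $\hbar$, however, and cannot be reduced at will.

In this Letter we replace the $N$ in the collective-state parameter count by a polynomial in $T$ and $\log(N/\varepsilon)$, and we obtain a running time of the same form. We construct an exact unravelling in which each trajectory stays close to a moving product state and undergoes few jumps. It draws on four known ideas: moving bases [9], coherent quantum absorbers [10], homodyne feedback [11], and counting the particles outside a condensate [12]. Here the feedback acts only on the basis, so the physical evolution is unchanged.

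***The Ensemble and Its Noise.***— Write $\mathcal D[l]\rho=l\rho l^\dagger-\frac12\{l^\dagger l,\rho\}$. Let $g_1,\dots,g_s$ be Hermitian operators on $\mathbb C^d$, and put $\hat g_\alpha=N^{-1}\sum_jg_\alpha^{(j)}$. We consider $\rho(0)=\sigma_0^{\otimes N}$ and

$$
\dot\rho=\mathcal L\rho=-i\Big[\sum_jh^{(j)}+Nf(\hat g),\rho\Big]+N\sum_b\mathcal D[q_b(\hat g)]\rho+\sum_{j,a}\mathcal D[l_a^{(j)}]\rho .\tag{1}
$$

Here $f$ and the $q_b$ are noncommutative polynomials, $f$ is self-adjoint, and $h$ is any single-particle Hamiltonian. These data are independent of $N$, and for the algorithm their entries are complex rationals. Positive constants $C,c$ depend only on these data and may change from line to line.

Our assumption on the noise is

$$
g_\alpha\in\mathscr S=\mathrm{span}\{1,\ l_a,\ l_a^\dagger,\ l_a^\dagger l_b\}\quad\text{for all }\alpha .\tag{2}
$$

The space $\mathscr S$ is the Lindblad span familiar from noisy metrology [13]. We call the noise *irreducible* if the $l_a$ have no common invariant subspace other than $0$ and $\mathbb C^d$.

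***Few-Defect Collective States.***— Give each qudit a $d$-level ancilla, and identify the space of the pair with the $d\times d$ matrices. System operators act by left multiplication and ancilla operators by right multiplication. A single-qudit state $\sigma$ then has the purification $\varphi=\sqrt\sigma$. Define

$$
P=|\varphi\rangle\langle\varphi|,\qquad Q=1-P,\qquad n=\sum_jQ^{(j)} .
$$

The operator $n$ counts *defects*. An *$r$-defect state* is a state $\omega=\mathrm{tr}_A\varrho$, where $\varrho$ is permutation invariant and supported on $n\le r$ for some reference state $\sigma$.

Such a $\varrho$ is a combination of symmetrized products of matrix units in which all but at most $2r$ factors equal $P$. It therefore has $O(r^{d^4-1})$ coefficients. If $e_1,\dots,e_{d^2-1}$ is a basis of traceless matrices, tracing out the ancillas gives

$$
\omega=\sum_{|\mathbf k|\le2r}c_{\mathbf k}\,\mathrm{Sym}\Big(\sigma^{\otimes(N-|\mathbf k|)}\otimes\bigotimes_ie_i^{\otimes k_i}\Big),\tag{3}
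$$

where Sym averages over permutations. For qubits there are $O(r^3)$ coefficients, in place of $O(N^3)$. Few-particle marginals and the generating function $\mathrm{tr}(\omega A^{\otimes N})$ can be read off from Eq. (3).

**Theorem.** *Assume Eq. (2). Let $T\ge1$ be an integer, let $0<\varepsilon\le\frac12$, and put $\Lambda=\ln(2NT/\varepsilon)$. There is a randomized classical algorithm whose output specifies an $r$-defect state $\omega$, with*

$$
\|\mathbb E\,\omega-\rho(T)\|_1\le\varepsilon .
$$

*(a) It uses $\mathrm{poly}(T,\Lambda)$ bit operations. For $N\ge C(T+\Lambda)^{22}$ it has $r\le CT(T+\Lambda)^2\Lambda$.*

*(b) If the noise is irreducible, it uses $T\,\mathrm{poly}(\Lambda)$ bit operations and $\mathrm{poly}(\Lambda)$ memory. For $N\ge C\Lambda^{22}$ it has $r\le C\Lambda^3$.*

Averaging $O(\varepsilon^{-2})$ samples then estimates any few-particle observable of unit norm to accuracy $O(\varepsilon)$.

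To treat both cases together, set $\tau=T$ in (a), $\tau=1$ in (b), and $\Theta=\tau+\Lambda$. If $N<C\Theta^{22}$, integrating Eq. (1) directly on the permutation-invariant operators already has the stated cost. We therefore assume $N\ge C\Theta^{22}$. We also replace $\sigma_0$ by $(1-\eta)\sigma_0+\eta\,1/d$ with $\eta=\varepsilon/8N$. This changes $\rho(T)$ by at most $\varepsilon/4$.

The proof uses one elementary estimate throughout. For an operator $O$ on a pair, let

$$
X_O=N^{-1/2}\sum_j\big(O-\langle\varphi|O|\varphi\rangle\big)^{(j)}=B^++B^0+B^- .
$$

The three parts come from the blocks $Q\cdot P$, $Q\cdot Q$ and $P\cdot Q$, and they change $n$ by $+1$, $0$ and $-1$. On the eigenspace $n=k$,

$$
\|B^\pm\|\le\|O\|\sqrt{k+1},\qquad\|B^0\|\le2\|O\|k/\sqrt N .\tag{4}
$$

The second bound is immediate. For the first, $\sqrt N B^+$ is a multiple of a collective spin ladder operator between $\varphi$ and the direction of $QO\varphi$. With $k'$ of $N'$ spins flipped, the ladder operator has squared norm at most $(k'+1)(N'-k')$. The bound on $B^-$ follows by taking adjoints.

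We call $X_O$ a *fluctuation operator* if $\|O\|\le C$. Fluctuation operators satisfy

$$
X^\dagger X\le C(n+1),\qquad\|[X,X']\|\le C ,\tag{5}
$$

and $[X,n]$ is again a fluctuation operator. We abbreviate $X_\alpha=X_{g_\alpha}$.

***Defect-Preserving Processes.***— Substitute $\hat g_\alpha=x_\alpha+X_\alpha/\sqrt N$, with $x_\alpha=\mathrm{tr}\,\sigma g_\alpha$, into Eq. (1). For a scalar $z$ we have $\mathcal D[z+A]=\mathcal D[A]+\frac12[\bar zA-zA^\dagger,\cdot\,]$. The terms of order $\sqrt N$ therefore combine with $h$ into the single-particle Hamiltonian

$$
h_\sigma=h+\sum_\alpha\Big[\partial_\alpha f-\sum_b\mathrm{Im}(\bar q_b\,\partial_\alpha q_b)\Big](x)\,g_\alpha .
$$

The remaining collective terms form a Lindblad generator $\mathcal C=\mathcal C_2+\mathcal R$. In $\mathcal C_2$, the Hamiltonian is a quadratic form and the jump operators are linear forms in the $X_\alpha$, all with bounded coefficients. The terms of $\mathcal R$ have degree $k\ge3$ in the $X_\alpha$ and coefficients $O(N^{1-k/2})$.

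Between jumps, the reference state will follow the mean-field equation

$$
\dot\sigma=G\sigma+\sigma G^\dagger+\sum_al_a\sigma l_a^\dagger,\qquad G=-ih_\sigma-\tfrac12\sum_al_a^\dagger l_a .\tag{6}
$$

Put $\tilde l_a=\varphi^{-1}l_a\varphi$ and $w=1+\sum_a\|\tilde l_a\|_2^2$. Then

$$
\frac{d}{dt}\ln\det\sigma=w-1-\sum_a\mathrm{tr}\,l_a^\dagger l_a .\tag{7}
$$

In particular, $\sigma$ stays invertible. Although $w$ can be large near pure states, Eq. (7) controls its integral.

We now extend the local noise to the pairs so that it creates no defects. This is a time-dependent coherent absorber [10], followed by a randomization of the ancilla.

Let $m_a$ be right multiplication by $\tilde l_a$, and put $L_a=l_a-m_a$. Then $L_a\varphi=0$. Define the matrix $\Xi$ by $\dot\varphi=G\varphi+\varphi\,\Xi$. Equation (6) gives $\Xi+\Xi^\dagger=E$, where $E=\sum_a\tilde l_a\tilde l_a^\dagger$. In an eigenbasis of $\varphi$, with eigenvalues $s_i$, solving $\dot\varphi\varphi+\varphi\dot\varphi=\dot\sigma$ yields

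$$
\Xi_{ij}=\frac{s_i(G^\dagger)_{ij}-s_jG_{ij}+s_jE_{ij}}{s_i+s_j}.
$$

Hence $\|\Xi\|$ and $\|\dot\varphi\|$ are at most $Cw$. Right multiplication by $\Xi$ equals $\frac12\sum_am_a^\dagger m_a-ik_0$ for a Hermitian ancilla operator $k_0$.

Let $W_c$ be the $d^2$ Weyl unitaries on the ancilla. Define

$$
\begin{gathered}
\tilde\ell\varrho=\Gamma\varrho+\varrho\Gamma^\dagger+\sum_{a,c}L_{ac}\varrho L_{ac}^\dagger,\qquad L_{ac}=W_cL_a/d,\\
\Gamma=G-ik_0+\sum_a\big(m_a^\dagger l_a-\tfrac12m_a^\dagger m_a\big).
\end{gathered}\tag{8}
$$

Direct substitution gives $\Gamma+\Gamma^\dagger=-\sum_aL_a^\dagger L_a$, so $\tilde\ell$ is a Lindblad generator. It also gives $\Gamma\varphi=\dot\varphi$. Under $\mathrm{tr}_A$, the $W_c$ drop out and all terms containing $m_a$ or $k_0$ cancel by cyclicity. Thus $\tilde\ell$ acts on the qudit as $-i[h_\sigma,\cdot\,]+\sum_a\mathcal D[l_a]$.

We work in the frame that moves with $\varphi$. Let $\Omega$ be the unit vector given by the matrix $1/\sqrt d$. Since $\langle\Omega|\varphi\rangle>0$, the reflection

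$$
u=\frac{2|\Omega+\varphi\rangle\langle\Omega+\varphi|}{\|\Omega+\varphi\|^2}-1
$$

maps $\Omega$ to $\varphi$, and $\|\dot u\|\le Cw$. In this frame $\Gamma$ becomes $u^\dagger\Gamma u-u^\dagger\dot u$. Both this operator and its adjoint annihilate $\Omega$, as do the transformed $L_{ac}$. The lifted noise therefore never increases $n$.

More precisely, let $V=e^{\theta(n+1)}$ with $0<\theta\le1$. Its factor on one pair is $e^\theta-(e^\theta-1)P$. The Heisenberg derivative of that factor in the moving frame is $-(e^\theta-1)\sum_{a,c}L_{ac}^\dagger PL_{ac}$. Let $\kappa\ge0$ be the largest number with $\sum_{a,c}L_{ac}^\dagger PL_{ac}\ge\kappa Q$. The lifted noise then contributes at most

$$
-\kappa(1-e^{-\theta})\,nV\le-\tfrac12\kappa\theta\,nV\tag{9}
$$

to the derivative of $V$.

**Lemma 1.** *Let $\sigma$ follow Eq. (6), apart from jumps that change $\ln\det\sigma$ by a total absolute amount of at most $1$ in each unit interval. Then $\int_0^\tau w\,dt\le C\Theta$, and $\det\sigma\ge e^{-C\Theta}$ on $[0,\tau]$. For irreducible noise and all $t\ge1$, we also have $\det\sigma\ge c$, $w\le C$ and $\kappa\ge c$.*

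*Proof.* The first two claims follow by integrating Eq. (7), using $w\ge1$, $\det\sigma\le1$ and $\det\sigma(0)\ge(\eta/d)^d$.

Now let the noise be irreducible. By compactness, $\sum_a\|(1-p)l_ap\|_2^2\ge c$ for every projector $p\ne0,1$. If $\lambda_1\ge\dots\ge\lambda_d$ are the eigenvalues of $\sigma$, then

$$
w-1=\sum_{a,i,j}|(l_a)_{ij}|^2\,\lambda_j/\lambda_i .
$$

Cutting the spectrum at its largest consecutive ratio gives

$$
w-1\ge c(\lambda_1/\lambda_d)^{1/(d-1)}\ge c(\det\sigma)^{-1/d^2}.
$$

Within a unit interval, let $y$ be $\ln\det\sigma$ minus the jumps so far in that interval. By Eq. (7), $z=e^{y/d^2}$ obeys $\dot z\ge c-Cz$. So $z$ is bounded below at the end of the interval, whatever its initial value, and it stays bounded below during all later intervals. This proves $\det\sigma\ge c$, and hence $w\le C$.

Finally,

$$
\sum_{a,c}L_{ac}^\dagger PL_{ac}=\sum_aL_a^\dagger(\sigma\otimes1/d)L_a,\qquad L_a(Y\varphi)=[l_a,Y]\varphi .
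$$

By Schur's lemma, the kernel of this operator is $\mathbb C\varphi$. Compactness of the set $\det\sigma\ge c$ gives $\kappa\ge c$. ∎

***Tracking the Reference State.***— The collective terms can still multiply defects exponentially. We prevent this by estimating the $X_\alpha$ and moving $\sigma$ accordingly.

By Eq. (2), we can write

$$
g_\alpha=c_0+\sum_a(c_al_a+\bar c_al_a^\dagger)+\sum_{a,b}c_{ab}l_a^\dagger l_b ,
$$

with $c_0$ real and $(c_{ab})$ Hermitian. Substituting $l_a=L_a+m_a$ gives

$$
g_\alpha=k_\alpha+F_\alpha+F_\alpha^\dagger+\Delta_\alpha ,\tag{10}
$$

where

$$
F_\alpha=\sum_b\Big(c_b+\sum_ac_{ab}m_a^\dagger\Big)L_b,\qquad\Delta_\alpha=\sum_{a,b}c_{ab}L_a^\dagger L_b ,
$$

and $k_\alpha$ is a Hermitian ancilla operator. All three have norm at most $Cw$. Moreover, $\Delta_\alpha=Q\Delta_\alpha Q$, and $F_\alpha$ is a combination of the $L_{ac}$ with coefficients $O(\sqrt w)$. This is the only place where Eq. (2) is used.

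For a small constant $\gamma>0$, define the fluctuation operators

$$
M_{\alpha1}=\frac\gamma wX_{F_\alpha},\qquad M_{\alpha2}=\frac\gamma{2w}X_{k_\alpha}.
$$

Consider the generator

$$
\mathcal G=\sum_j\tilde\ell^{(j)}+\mathcal C+\sum_\alpha\mathcal D[M_{\alpha2}].
$$

The last sum acts only on ancillas, so

$$
\mathrm{tr}_A\,\mathcal G=\mathcal L\,\mathrm{tr}_A\quad\text{for every invertible }\sigma.\tag{11}
$$

Each $M_{\alpha1}$ is a combination of the jump operators $L_{ac}^{(j)}$, with a coefficient vector of norm $O(\gamma)$. Fix $\gamma$ so that the squares of these norms sum to at most one. Then

$$
\varrho\mapsto\sum_{j,a,c}L_{ac}^{(j)}\varrho L_{ac}^{(j)\dagger}-\sum_\alpha M_{\alpha1}\varrho M_{\alpha1}^\dagger
$$

is completely positive. For any $\beta>0$ we can therefore unravel $\mathcal G$ into *clicks* and a no-click generator,

$$
J_{\alpha i\pm}=\frac{\beta\pm M_{\alpha i}}{\sqrt2},\qquad\mathcal N\varrho=\mathcal G\varrho-\sum_{\alpha,i}\big(\beta^2\varrho+M_{\alpha i}\varrho M_{\alpha i}^\dagger\big).\tag{12}
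$$

The $O(N)$ local jumps per unit time remain inside $\mathcal N$ and are never sampled.

Choose a gain $K\ge1$, and put $\delta=K/\beta$. After a click $(\alpha,i,\pm)$, replace the reference vector by

$$
\varphi'=\exp\!\big[\pm\delta N^{-1/2}(Qg_\alpha P-Pg_\alpha Q)\big]\varphi .
$$

This replaces $n$ by $e^{\pm\delta Z_\alpha}ne^{\mp\delta Z_\alpha}$, where $Z_\alpha=X_{Qg_\alpha P-Pg_\alpha Q}$. Write $\varphi'=\sqrt{\sigma'}\,W$ in polar form, and undo the unitary $W$ on every ancilla, both in the state and in the reference. This last step affects neither the defect count nor the state of the qudits.

The vector $\varphi'$ is a combination of $\varphi$ and $(g_\alpha-x_\alpha)\varphi$. It is thus obtained from $\varphi$ by a system operator within $C\delta/\sqrt N$ of the identity. A click therefore changes $\ln\det\sigma$ by at most $C\delta/\sqrt N$.

By Eq. (11), the average of $\mathrm{tr}_A\varrho$ over click histories solves Eq. (1) exactly. The algorithm uses a truncated version of this process, with two changes:

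1. With $\Pi$ the projector onto $n\le r$, we replace $\mathcal N\varrho$ by $\Pi(\mathcal N\varrho)\Pi$ in the moving frame, and we project onto the new $\Pi$ after every click.
2. We discard any history that reaches $\lceil8es\beta^2\rceil$ clicks in one unit interval.

The truncated process is completely positive and does not increase the trace. Below, $\varrho$ is the unnormalized state of a history, and $\sum_{\rm h}$ sums over histories and integrates over their click times.

We choose the parameters in the order

$$
K=C\Theta,\qquad\theta_0=\frac{c}{K^2\tau},\qquad r=\lceil CK^2\tau\Lambda\rceil,\qquad\beta=C\tau K^3r^{3/2}.\tag{13}
$$

Then $\beta=O(\Theta^{10})$, so our assumption on $N$ ensures $\sqrt N\ge CK\beta$. The clicks in a unit interval consequently change $\ln\det\sigma$ by at most $CK\beta/\sqrt N\le\frac12$, and Lemma 1 applies. Its constants do not depend on the choices in Eq. (13), so we may take $K\ge\int_0^\tau w\,dt$ on every history.

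***Bounding the Number of Defects.***— The central estimate says that feedback lowers the growth rate of $n$ from order one to order $w/K$.

**Lemma 2.** *At fixed $\theta\in(0,1]$, the rate of change of $\mathrm{tr}\,V\varrho$ in the truncated process, including clicks, is at most $\mathrm{tr}[\varrho Vy(n)]$, where*

$$
y(n)=-\tfrac12\kappa\theta n+C_1\theta\Big[\Big(\frac wK+K^2\theta\Big)(n+1)+K^2\Big]+\frac1\tau .
$$

*The constant $C_1$ is independent of the choices in Eq. (13).*

*Proof.* Since $\Pi$ commutes with $V$, $\Pi V\Pi\le V$ and $\varrho=\Pi\varrho\Pi$, truncation can only lower the rate. It suffices to bound the untruncated Heisenberg derivative of $V$, multiplied by $V^{-1/2}$ on both sides, as a quadratic form on the range of $\Pi$.

For a fluctuation operator $X$, put

$$
X(\theta)=V^{1/2}XV^{-1/2}=e^{\theta/2}B^++B^0+e^{-\theta/2}B^- .
$$

For $|\theta|\le1$, this operator and its first two $\theta$-derivatives are fluctuation operators. By Eq. (4), $\mathcal R$ contributes $O(r^{3/2}/\sqrt N)$. The lifted noise is covered by Eq. (9).

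Next consider the two clicks of one channel, omitting the indices $\alpha,i$. They contribute $\sum_\pm D_\pm^\dagger D_\pm$, where

$$
D_\pm=2^{-1/2}e^{\mp\delta Z(\theta)}\big(\beta\pm M(\theta)\big).
$$

Equation (4) bounds $Z(\theta)^k$ on $n\le r+1$ by $(C\sqrt r)^k\sqrt{k!}$. So $D_\pm\Pi$ has a convergent expansion in powers of $1/\beta$, whose term of order $\beta^{1-k}$ has norm at most $\beta(CK\sqrt r/\beta)^k$. The terms of order $\beta$ in $D_\pm^\dagger D_\pm$ cancel between the two signs. Up to an error $O(K^3r^{3/2}/\beta)$, what remains is $V^{-1/2}(\cdots)V^{-1/2}$ applied to

$$
\beta^2V+M^\dagger VM+K\big(M^\dagger[Z,V]+[Z,V]M\big)+\tfrac12K^2[Z,[Z,V]] .
$$

The first two terms cancel the subtraction in Eq. (12).

It remains to bound $\Phi(\theta)=V^{-1/2}\mathcal H(V)V^{-1/2}$, where

$$
\begin{aligned}
\mathcal H(V)={}&\mathcal C_2^\dagger(V)+\sum_\alpha\mathcal D[M_{\alpha2}]^\dagger(V)\\
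&+\sum_{\alpha,i}\Big\{K\big(M_{\alpha i}^\dagger[Z_\alpha,V]+[Z_\alpha,V]M_{\alpha i}\big)+\tfrac12K^2[Z_\alpha,[Z_\alpha,V]]\Big\}.
\end{aligned}
$$

The operator $\Phi(\theta)$ is a sum of boundedly many products $X(\pm\theta)X'(\pm\theta)$ with coefficients $O(K^2)$. Equation (5) and the Cauchy–Schwarz inequality give $\Phi''\le CK^2(n+1)$. Since $\mathcal H(1)=0$, Taylor's theorem yields

$$
\Phi(\theta)\le\theta\,\mathcal H(n)+CK^2\theta^2(n+1).\tag{14}
$$

We now estimate $\mathcal H(n)$. The double commutators, including $\mathcal D[M_{\alpha2}]^\dagger(n)=-\frac12[M_{\alpha2},[M_{\alpha2},n]]$, contribute $O(K^2)$ by Eq. (5).

For the term linear in $K$, note that $[Z_\alpha,n]=-A_\alpha$, where $A_\alpha$ is the part $B^++B^-$ of $X_\alpha$. On states with $O(r)$ defects, Eqs. (4) and (10) give

$$
A_\alpha=X_\alpha+O(r/\sqrt N),\qquad\sum_i\big(M_{\alpha i}+M_{\alpha i}^\dagger\big)=\frac\gamma wX_\alpha+O(r/\sqrt N).
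$$

Use the identity $M^\dagger A+AM=\frac12\{A,M+M^\dagger\}+\frac12[M^\dagger-M,A]$. The term linear in $K$ becomes

$$
-\frac{K\gamma}{w}\sum_\alpha X_\alpha^2+O(K)+O\big(Kr^{3/2}/\sqrt N\big).\tag{15}
$$

Finally, $\mathcal C_2^\dagger(n)$ is a Hermitian combination of the operators $X_\alpha[X_{\alpha'},n]$ and $[X_{\alpha'},n]X_\alpha$. It can therefore be written, with fluctuation operators $Y_\alpha$, as

$$
\sum_\alpha\big(X_\alpha Y_\alpha+Y_\alpha^\dagger X_\alpha\big)\le\frac{K\gamma}{w}\sum_\alpha X_\alpha^2+\frac{Cw}{K\gamma}(n+1).\tag{16}
$$

The $X_\alpha^2$ terms cancel between Eqs. (15) and (16). Insert the result into Eq. (14). The remainders containing $1/\beta$ or $1/\sqrt N$ total at most $1/\tau$, by Eq. (13) and $\sqrt N\ge CK\beta$. ∎

On each history, let $\theta$ start at $\theta_0$ and decrease according to

$$
\dot\theta=-C_1\big(w/K+K^2\theta_0\big)\theta\qquad(t\le\tau).
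$$

Because $\int_0^\tau w\,dt\le K$ and $K^2\theta_0\tau\le1$, we have $\theta\ge\theta_*:=\theta_0e^{-2C_1}$. The extra derivative $\dot\theta(n+1)V$ absorbs the growing terms in Lemma 2. Thus $\mathcal V=\sum_{\rm h}\mathrm{tr}\,V\varrho$ obeys $\dot{\mathcal V}\le C\mathcal V/\tau$, with $\mathcal V(0)\le e$.

In case (b), hold $\theta$ fixed for $t\ge1$. Lemma 1 then gives $w\le C$ and $\kappa\ge\kappa_0>0$. Choose the constants in Eq. (13) so that $C_1(w/K+K^2\theta_0)\le\kappa_0/4$. It follows that $y(n)\le C-\kappa_0\theta n/4$. Hence $(y(n)+1)V\le C$, and $\dot{\mathcal V}\le C-\mathcal V$.

In both cases we obtain

$$
\mathcal V(t)\le C\qquad(0\le t\le T).\tag{17}
$$

This bound controls the truncation error. By Eq. (11), $\bar\rho=\sum_{\rm h}\mathrm{tr}_A\varrho$ solves Eq. (1) with a source made up of the discarded terms. The lifted local noise discards nothing, since it never increases $n$. Up to unitary conjugation, the projections discard boundedly many terms $A\varrho B^\dagger-\Pi A\varrho B^\dagger\Pi$. In each of them, $V^{1/2}AV^{-1/2}\Pi$ and $V^{1/2}BV^{-1/2}\Pi$ have norm $O(\beta)$.

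We have $V\ge1$ and $\|(1-\Pi)V^{-1/2}\|\le e^{-\theta_*r/2}$. The Cauchy–Schwarz inequality therefore bounds the trace norm of each discarded term by

$$
C\beta^2e^{-\theta_*r/2}\,\mathrm{tr}\,V\varrho .
$$

The total click rate is at most $4s\beta^2$. By the Poisson tail bound, the cap on clicks discards a weight of at most $2^{-\beta^2}$ per unit interval. The propagator of Eq. (1) contracts the trace norm of Hermitian operators, so Duhamel's formula and Eq. (17) give

$$
\|\bar\rho(T)-\rho(T)\|_1\le CT\beta^2e^{-\theta_*r/2}+T2^{-\beta^2}\le\varepsilon/8 .\tag{18}
$$

The last step uses $\beta^2\le N$ and Eq. (13).

The discarded weight is at most $\varepsilon/8$, and we assign it to an arbitrary product state. Together with the initial regularization, this gives a mixture of $r$-defect states within $\varepsilon/2$ of the true state, with $r$ as in the Theorem.

***Computational Cost.***— Divide a history into *stages*, each ending at the next click or the next integer time. There are $O(T\beta^2)$ stages. We show that one stage can be sampled to accuracy $2^{-p}$ in time $\mathrm{poly}(p,\Theta)$.

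Store $\varrho$ in the moving frame, using its $O(r^{d^4-1})$ coefficients. The generator and the click operators are built from a bounded number of sums of single-pair superoperators. These act on the occupation numbers of the $d^4$ matrix units as bosonic bilinears, so their matrix elements are explicit.

The frame change after a click is a tensor power of one unitary. Its matrix elements are coefficients of a product of powers of linear forms. They are found by repeated squaring, dropping terms of degree above $2r$ in the defect variables. The coefficient norm and the trace norm differ by factors $N^{O(r)}$, which cost $O(r\log N)$ extra bits.

The time dependence needs care, because $\sigma$ may be nearly singular. We approximate it in three steps.

1. Equation (6) is a fixed polynomial differential equation on a compact set. On intervals of constant length, $\sigma(t)$ is approximated to $2^{-p}$ by Taylor polynomials of degree $O(p)$.

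2. The coefficients of the generator are rational in $\sigma$ and $\sqrt\sigma$, with denominators at least $e^{-C\Theta}$ by Lemma 1. Apply the trapezoidal rule to
$$
\sqrt\sigma=\frac2\pi\int_{-\infty}^\infty\sigma e^v(\sigma+e^{2v})^{-1}dv .
$$
It converges exponentially, since the integrand is analytic in $|\mathrm{Im}\,v|<\pi/2$ and decays exponentially. Each coefficient is thus approximated by a rational function of $t$ with degree and bit length $\mathrm{poly}(p,\Theta)$, and with no pole on the interval.

3. The poles are then at distance at least $2^{-\mathrm{poly}(p,\Theta)}$ from the interval. Dyadic subdivision towards them produces polynomially many pieces, each shorter than its distance to every pole. Taylor expansion on these pieces gives a piecewise polynomial approximation of polynomial size.

In the induced trace norm, the truncated no-click generator is bounded by $C(rw+\beta^2)$. By Lemma 1, this bound integrates to $\mathrm{poly}(\Theta)$ over a stage. The Dyson series can therefore be cut at order $\mathrm{poly}(p,\Theta)$, and its terms are integrals of piecewise polynomials. This gives the no-click state and the click densities as piecewise polynomials. The next click is sampled by bisection on a time grid of spacing $2^{-p}$. Grid cells of weight below $2^{-2p}$ are discarded, so normalization costs only $O(p)$ further bits.

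After each stage we round $\sigma$ and $\varrho$. Positivity of $\varrho$ is preserved by adding a tiny multiple of $\Pi$ and renormalizing. These errors are not amplified by chaos, because Eq. (11) and Lemma 2 hold for whichever reference state a stage starts from. Rounding adds at most $2^{-p+\mathrm{poly}(\Theta)}$ per stage to each of Eqs. (17) and (18), and to $\ln\det\sigma$.

Since $\ln T\le\Lambda$, a precision $p=\mathrm{poly}(\Theta)$ keeps the added error below $\varepsilon/2$. The total time is $T\,\mathrm{poly}(\Theta)$ and the memory is $\mathrm{poly}(\Theta)$. This proves the Theorem. ∎

***Modeling Decoherence.***— For qubits, Eq. (2) has a simple form. Write the traceless part of $l_a$ as $\vec v_a\cdot\vec\sigma$, where $\vec\sigma$ denotes the Pauli matrices. Then $\mathscr S$ contains the Pauli operators along $\vec v_a$, $\vec v_a^{\,*}$ and $\vec v_a^{\,*}\times\vec v_b$. Consider the real space spanned by the real and imaginary parts of the $\vec v_a$.

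- If it has dimension three, $\mathscr S$ contains every qubit operator.
- If it has dimension two, some cross product is a nonzero multiple of its normal, with the same conclusion.
- If it has dimension one, the noise is pure dephasing about a single axis.

Part (a) therefore covers every interaction of the form in Eq. (1) under any nontrivial qubit noise other than pure dephasing.

One example is the counter-twisting model of Ref. [1], $H=-i(\chi/N)(J_+^2-J_-^2)$, with spontaneous emission $l=\sqrt{\gamma_\downarrow}\,\sigma_-$. The ratio $\chi/\gamma_\downarrow$ may be any constant. Ising interactions and collective emission may be added freely. Under pure $\sigma_z$ dephasing, part (a) still covers polynomial interactions in $J_z$ with an arbitrary field $h$, as in the transverse-field Lipkin–Meshkov–Glick model.

Part (b) applies to depolarizing noise in any dimension. It also applies to qubits with both emission and incoherent pumping, since $\sigma_-$ and $\sigma_+$ share no eigenvector.

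The proof uses time independence only within a unit interval. It therefore also covers $h$, $f$ and $q_b$ that switch at integer times among finitely many choices, such as the alternating twists and rotations of a kicked top.

***Conclusion.***— Symmetric local decoherence makes mean-field-scaled ensembles simulable to any accuracy at a cost polynomial in $T$ and $\log(N/\varepsilon)$. For $T$ polylogarithmic in $N$, this is exponentially faster in $\log N$ than the collective-state method and its trajectory versions [1–4]. For irreducible noise, the memory remains polylogarithmic for all times polynomial in $N$.

The result is asymptotic. The exponents are large and have not been optimized, and we make no claim of an advantage at presently simulated sizes. Unlike Refs. [1–4], we require mean-field scaling, a product initial state and Eq. (2). Whether Eq. (2) can be weakened, for example to dephasing about an axis different from that of the interaction, remains open.
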